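# Uniformization of locally reciprocal surfaces by the ellipse of inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikonen proved that every locally reciprocal metric surface is the image of a complete surface of constant curvature under a quasiconformal map with the sharp bounds $K_O\le4/\pi$ and $K_I\le\pi/2$. We give a short proof. It replaces the Banach–Mazur distance ellipse by the ellipse of inertia, which is given by a formula. Both sharp constants then come from comparing a concave function of one variable with a box and a tent.

## 1. Introduction

A *metric surface* is a metric space homeomorphic to a connected 2-manifold without boundary, whose Hausdorff measure $\mathcal H^2$ is locally finite. It need not be complete or orientable. We normalize $\mathcal H^2$ to agree with Lebesgue measure $|\cdot|$ in the plane.

The *modulus* of a path family $\Gamma$ is $\operatorname{mod}\Gamma=\inf\int\rho^2\,d\mathcal H^2$. The infimum is over *admissible* $\rho$, that is, Borel functions with values in $[0,\infty]$ such that $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable $\gamma\in\Gamma$. For a homeomorphism $\phi$, let $K_O(\phi)$ and $K_I(\phi)$ be the least constants such that
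$$\operatorname{mod}\Gamma\le K_O(\phi)\operatorname{mod}\phi\Gamma,\qquad \operatorname{mod}\phi\Gamma\le K_I(\phi)\operatorname{mod}\Gamma$$
for all $\Gamma$. The map is *$K$-quasiconformal* if both are at most $K<\infty$.

An open topological disc $V$ in a metric surface is *reciprocal* if two conditions hold.

- For some $\kappa$ and every quadrilateral in $V$, the moduli of the two families of paths joining its opposite sides within it have product in $[\kappa^{-1},\kappa]$.
- Whenever $x\in V$ and $V\setminus B(x,R)\ne\emptyset$, the modulus of the paths in $V\cap\overline B(x,R)$ joining $\overline B(x,r)$ to $V\setminus B(x,R)$ tends to $0$ with $r$.

A surface is *locally reciprocal* if it is covered by reciprocal discs. We prove the main theorem of [I].

**Theorem 1 (Ikonen).** *A metric surface $Y$ is locally reciprocal if and only if there are a complete Riemannian surface $Z$ of constant curvature $-1$, $0$ or $1$ and a $\frac\pi2$-quasiconformal map $\phi\colon Z\to Y$ with*
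$$K_O(\phi)\le\frac4\pi,\qquad K_I(\phi)\le\frac\pi2,\qquad \sqrt{K_O(\phi)K_I(\phi)}\le\sqrt2 .$$
*All three bounds are best possible.*

### Previous work

Rajala [Ra] proved that a disc is reciprocal exactly when it is quasiconformally equivalent to a planar domain. He obtained dilatation $2$ by solving the Beltrami equation for the John ellipses of the infinitesimal unit balls of a parametrization.

Romney [Ro] obtained both sharp bounds for discs by using the Banach–Mazur distance ellipse instead. His argument needs John's theorem, the existence of a minimizer, a perturbation argument producing four interlacing contact points, trigonometric area estimates, and a uniqueness proof.

Ikonen [I] used Romney's lemmas, proved that the distance ellipse depends continuously on the norm, and showed that the resulting charts form a conformal atlas. He controlled the dilatations through minimal weak upper gradients of the charts and their inverses, and a calculus of pointwise dilatations.

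Later, Ntalampekos and Romney [NR] constructed weakly quasiconformal parametrizations of all metric surfaces by polyhedral approximation, with the one-sided bound $4/\pi$. From these they recovered the quasiconformal equivalence in Theorem 1. Meier–Wenger [MW] and Meier [M] treated locally geodesic surfaces through the Plateau problem. These works need much heavier machinery; see the survey [N]. The Romney–Ikonen argument is the simplest earlier proof of the full Theorem 1 that I know.

### What is new

We keep Ikonen's plan of solving a Beltrami equation in each chart and gluing. Its two substantial parts are replaced.

1. **The ellipse.** We show that the ellipse of inertia gives both sharp constants (Lemma 4). There is no extremal problem to solve, and measurability and linear equivariance are immediate from the defining integral. I have not found this lemma, or this use of it, in the literature. In Finsler geometry the same ellipse defines the Binet–Legendre metric [MT].

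2. **The dilatation estimates.** We compare length and area using one global weight, as in Theorem 2 below. Each modulus inequality is then a substitution. Newtonian spaces, minimal weak upper gradients and pointwise dilatations are not needed.

**Theorem 2.** *Let $(Y,d)$ be a metric surface covered by open sets that are quasiconformal images of planar domains. Then $Y$ has a smooth structure, a complete Riemannian metric $g$ of constant curvature $-1$, $0$ or $1$, a Borel function $w\colon Y\to(0,\infty)$, and a Borel set $S$ with $\mathcal H^2_g(S)=0$, such that*
$$d\mathcal H^2_d=w^2\,d\mathcal H^2_g\quad\text{on }Y\setminus S. \tag{1}$$
*Moreover, outside a family of modulus zero for both $d$ and $g$, every path is locally rectifiable for both metrics, has zero $g$-length in $S$, and satisfies*
$$\sqrt{2/\pi}\;w\,ds_g\le ds_d\le\sqrt{4/\pi}\;w\,ds_g \tag{2}$$
*as measures on its parameter interval.*

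### Results used

No lemma of [I] or [Ro] is used. As in [I], Rajala's theorem translates the hypothesis.

**(T0)** [Ra, Theorem 1.4] A disc in a metric surface is reciprocal if and only if it is quasiconformally equivalent to a planar domain.

We do not reprove (T0), and we need no bound on the dilatation in it. Theorem 2 is independent of (T0) and uses the following three standard tools. For a seminorm $N$ on $\mathbb R^2$, put $J(N)=\pi/|\{N\le1\}|$. This is positive exactly when $N$ is a norm.

**(T1) Metric differentiation and the area formula** [K]. Let $f$ be an injective Lipschitz map from a Borel set $P\subset\mathbb R^2$ into a metric space. There is a Borel field of seminorms $N_x$ such that, for almost every $x\in P$,
$$d(f(x),f(y))=N_x(y-x)+o(|y-x|)\qquad(y\to x,\ y\in P). \tag{3}$$
Moreover, $\mathcal H^2(f(F))=\int_FJ(N_x)\,dx$ for Borel sets $F\subset P$. (To reduce to $P=\mathbb R^2$, embed the image in $\ell^\infty$ and extend $f$.)

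**(T2) Planar quasiconformal maps** [AIM, LV]. A quasiconformal map $h$ between planar domains has an invertible differential almost everywhere, and $h$ and $h^{-1}$ preserve null sets. If $Dh\,Dh^T$ is a scalar matrix almost everywhere, then $h$ is holomorphic or antiholomorphic.

We use the measurable Riemann mapping theorem in the following form. Let $M$ be a measurable field of positive definite symmetric matrices on $\mathbb R^2$, with bounded ratio of eigenvalues. Then there is a quasiconformal $h\colon\mathbb R^2\to\mathbb R^2$ with $Dh\,M\,Dh^T$ scalar almost everywhere.

**(T3) Classical uniformization.** Suppose the transition maps of an atlas on a surface are locally holomorphic or antiholomorphic. Then the surface has a complete metric of constant curvature $-1$, $0$ or $1$ that is conformal in each chart.

Orientability is not needed in (T3). The universal cover is conformally the disc, the plane or the sphere. Deck transformations of the disc are hyperbolic isometries. Nontrivial ones of the plane are similarities without fixed points, hence isometries. On the sphere the deck group is finite, hence Möbius conjugate to a subgroup of $O(3)$.

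We also use basic facts about paths and modulus [HKST, Chapters 4–5]. An absolutely continuous path has a metric speed almost everywhere, and this is the density of its length measure. Modulus is monotone, countably subadditive, and preserved by conformal diffeomorphisms. A family is *null* (has modulus zero) exactly when some nonnegative Borel function in $L^2$ has infinite integral over each locally rectifiable member. "Almost every path" refers to null families. In particular:

- **(M1)** Given a Borel function $0\le G\in L^2$ and a Borel null set $E$, almost every path is locally rectifiable, has $\int_\gamma G\,ds<\infty$, and has zero length in $E$.
- **(M2)** The paths having a subpath in a given null family form a null family.
- **(M3)** In the plane, almost every line in a given direction contains no compact segment belonging to a given null family.

We use the convention $0\cdot\infty=0$.

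## 2. The ellipse of inertia

Let $N$ be a norm on $\mathbb R^2$ with closed unit ball $B$. Let $r$ and $R$ be the radii of the largest disc in $B$ and the smallest disc containing $B$, both centred at $0$. Define the inertia matrix
$$M(B)=\int_Bvv^T\,dv .$$
Comparison with the two discs shows that its eigenvalues lie between $\pi r^4/4$ and $\pi R^4/4$. A change of variables gives
$$M(TB)=|\det T|\;T\,M(B)\,T^T\qquad(T\in GL_2(\mathbb R)). \tag{4}$$
Call $N$ *isotropic* if $M(B)$ is scalar, that is, if the ellipse of inertia of $B$ is a circle.

The next lemma is a classical moment comparison (compare [B, He, F]).

**Lemma 3.** *Let $f\colon[-a,a]\to[0,\infty)$ be even and concave, with $m=\int f>0$ and $b=f(0)$. Then $I(f)=m^{-1}\int t^2f(t)\,dt$ satisfies*
$$\frac{a^2}6\le I(f)\le\frac{a^2}3,\qquad \frac{m^2}{12b^2}\le I(f)\le\frac{m^2}{6b^2}.$$

*Proof.* Extend $f$ by zero. For even functions $p,q$ of integral $m$, write $p\prec q$ if there is $t_0\ge0$ with $p\ge q$ for $|t|<t_0$ and $p\le q$ for $|t|>t_0$. In that case
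$$m\,(I(q)-I(p))=\int(t^2-t_0^2)(q-p)\,dt\ge0 .$$
Let $\mathrm{box}_c$ and $\mathrm{tent}_c$ be the multiples of $\mathbf 1_{[-c,c]}$ and $(c-|t|)_+$ with integral $m$. Then $I(\mathrm{box}_c)=c^2/3$ and $I(\mathrm{tent}_c)=c^2/6$. So it suffices to check that
$$\mathrm{tent}_a\prec f\prec\mathrm{box}_a,\qquad \mathrm{box}_{m/(2b)}\prec f\prec\mathrm{tent}_{m/b}.$$
The last box and tent have height $b$, and $m/(2b)\le a\le m/b$ by concavity.

The two box relations hold because $f$ is nonincreasing on $[0,\infty)$. For either tent, $f-\mathrm{tent}$ is concave on $[0,a]$, so the subset of $[0,a]$ where it is nonnegative is an interval. This interval contains $a$ for the first tent and $0$ for the second. This gives the two tent relations. ∎

**Lemma 4.** *If $N$ is isotropic, then $2R^2\le|B|\le4r^2$. Consequently*
$$\frac2\pi J(N)\,|v|^2\le N(v)^2\le\frac4\pi J(N)\,|v|^2\qquad(v\in\mathbb R^2). \tag{5}$$

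*Proof.* For a unit vector $e$, let $a=\max_{v\in B}\langle v,e\rangle$, and let $f(t)$ be the length of the chord $B\cap\{\langle v,e\rangle=t\}$. Then $f$ is even and concave on $[-a,a]$, with integral $|B|$. By isotropy, $I=I(f)=e^TM(B)e/|B|$ does not depend on $e$.

As $e$ varies, each of $a$ and $f(0)/2$ takes both values $r$ and $R$. Lemma 3 therefore gives
$$\frac{R^2}6\le I\le\frac{|B|^2}{24R^2},\qquad \frac{|B|^2}{48r^2}\le I\le\frac{r^2}3 .$$
Hence $2R^2\le|B|\le4r^2$. Since $|v|/R\le N(v)\le|v|/r$ and $J(N)=\pi/|B|$, we obtain (5). ∎

The John ellipse would not work here. The convex hull of the unit disc and $\pm(1,1)$ has a round John ellipse, but its area is $2+\pi/2<4=2R^2$.

## 3. The norm field of a chart

The facts in this section are known (see [Ra, §14] and [I]). We prove them directly from the tools above.

An *upper gradient* of a map $f\colon X\to X'$ is a Borel function $G\colon X\to[0,\infty]$ such that
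$$\delta(\gamma):=d\big(f(\gamma(a)),f(\gamma(b))\big)\le\int_\gamma G\,ds$$
for every rectifiable $\gamma\colon[a,b]\to X$. The idea of the next proof is due to Williams [W].

**Lemma 5.** *Let $f\colon X\to X'$ be a $K$-quasiconformal map of metric surfaces, and let $K\mathcal H^2(X')<c<\infty$. Then $f$ has an upper gradient $G$ with $\int G^2\,d\mathcal H^2<c$.*

*Proof.* Fix $c'$ with $K\mathcal H^2(X')<c'<c$. Let $\Gamma_n$ consist of the rectifiable compact paths with $\delta(\gamma)\ge1/n$. The constant $n$ is admissible for $f\Gamma_n$, so $\operatorname{mod}\Gamma_n<n^2c'$. Choose $G_n$ with $\|G_n\|_2^2<c'$ such that $nG_n$ is admissible for $\Gamma_n$.

Cut any rectifiable compact path at the first times when its image reaches distance $1/n,2/n,\dots$ from its initial point. This gives $\lfloor n\delta(\gamma)\rfloor$ nonoverlapping subpaths in $\Gamma_n$. Hence
$$\int_\gamma G_n\,ds\ge\delta(\gamma)-1/n .$$
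By weak compactness and Mazur's lemma, there are convex combinations $H_n$ of $G_n,G_{n+1},\dots$ that converge in $L^2$. They satisfy the same inequality and the same norm bound. Choose a subsequence with $\sum_k\|H_{n_{k+1}}-H_{n_k}\|_2<\sqrt c-\sqrt{c'}$. Then $G=\sup_kH_{n_k}$ is an upper gradient with $\|G\|_2<\sqrt c$. ∎

By a *chart* we mean a quasiconformal map $\psi$ from a bounded domain $U\subset\mathbb R^2$ onto an open set $V\subset Y$ with $\mathcal H^2(V)<\infty$.

**Proposition 6.** *To each chart $\psi\colon U\to V$ one can assign a Borel null set $E\subset U$ and a Borel field of norms $N_x$, $x\in U\setminus E$, with unit balls $B_x$, so that the following hold.*

*(a) $\mathcal H^2(\psi(F))=\int_FJ(N_x)\,dx$ for Borel sets $F\subset U\setminus E$.*

*(b) For almost every compact path $\gamma$ in $U$, parametrized by arc length, $\psi\circ\gamma$ is absolutely continuous and has speed $N_{\gamma(t)}(\gamma'(t))$ for almost every $t$.*

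*(c) If $\psi$ is $K$-quasiconformal, the radii of $B_x$ satisfy $R/r\le\pi K/2$.*

*(d) If $\tilde\psi$ is another chart and $h=\tilde\psi^{-1}\circ\psi$, then $\tilde B_{h(x)}=Dh(x)B_x$ almost everywhere on the domain of $h$.*

*Proof.* **Construction and (a).** Let $G\in L^2$ be an upper gradient of $\psi$, extended by zero. Its Hardy–Littlewood maximal function $G^*$ is finite almost everywhere.

Let $x,y$ lie in a disc whose concentric double is in $U$. Average the upper gradient inequality over the broken lines $[x,z]\cup[z,y]$, with $z$ in the disc of diameter $[x,y]$. Polar coordinates, followed by summation over dyadic annuli, give the usual estimate (compare [Ha])
$$d(\psi(x),\psi(y))\le C\sum_{p\in\{x,y\}}\int_{|z-p|<|x-y|}\frac{G(z)}{|z-p|}\,dz\le C'|x-y|\,\big(G^*(x)+G^*(y)\big).$$
So $\psi$ is locally Lipschitz on each set $\{G^*\le k\}$.

Thus almost all of $U$ is a countable disjoint union of Borel sets $P_i$ on which $\psi$ is Lipschitz. Apply (T1) to each, and discard null sets so that (3) holds at every point of every $P_i$. With $E=U\setminus\bigcup_iP_i$, we obtain seminorms $N_x$ satisfying (a).

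**(b)** By (M1), we may assume that $\gamma$ is rectifiable, has zero length in $E$, and satisfies $\int_\gamma G\,ds<\infty$. Then $\psi\circ\gamma$ is absolutely continuous. At almost every $t$, both $\gamma'(t)$ and the speed of $\psi\circ\gamma$ exist, and $t$ is a non-isolated point of some $\gamma^{-1}(P_i)$. Computing the speed along that set by (3) gives $N_{\gamma(t)}(\gamma'(t))$.

**(c)** Put $L(x)=\max_{|v|=1}N_x(v)$. We claim that
$$0<L(x)^2\le K\,J(N_x)\quad\text{for almost every }x. \tag{6}$$

For positivity, let $G'\in L^2(V)$ be an upper gradient of $\psi^{-1}$, given by Lemma 5. Since $\psi^{-1}$ preserves null families, almost every $\gamma$ as in (b) has $\int_{\psi\circ\gamma}G'\,ds<\infty$. For such $\gamma$ and all $t_1<t_2$,
$$|\gamma(t_2)-\gamma(t_1)|\le\int_{t_1}^{t_2}G'(\psi(\gamma(t)))\,N_{\gamma(t)}(\gamma'(t))\,dt<\infty .$$
Differentiation shows that the integrand is at least $1$ almost everywhere, so $N_{\gamma(t)}(\gamma'(t))>0$ almost everywhere. Applied to horizontal segments, with (M3) and Fubini's theorem, this gives $L>0$ almost everywhere.

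For the upper bound, let $D\subset U$ be a disc, and let $G_D\in L^2(D)$ be any upper gradient of $\psi|_D$. Fix a unit vector $v$ and differentiate the upper gradient inequality along segments in direction $v$. By (b) and (M3), $N_x(v)\le G_D(x)$ for almost every $x\in D$. Taking a countable dense set of directions gives $L\le G_D$ almost everywhere. By Lemma 5,
$$\int_DL^2\,dx\le K\,\mathcal H^2(\psi(D)).$$
By (a), the finite measure $\mathcal H^2(\psi(\cdot))$ is the sum of $J(N_x)\,dx$ and a measure carried by the null set $E$. Lebesgue's differentiation theorem now gives (6).

Where (6) holds, $J(N_x)>0$, so $N_x$ is a norm and $L=1/r$. The ball $B_x$ contains a rhombus with half-diagonals $R$ and $r$, so $|B_x|\ge2rR$. Hence $r^{-2}\le K\pi/(2rR)$, which is (c). Add the points where (6) fails to $E$. By (M1), this does not affect (b).

**(d)** The map $h$ is quasiconformal. By (T2), almost every $x$ in its domain is a point of differentiability of $h$, and belongs to and is a density point of some $P=P_i\cap h^{-1}(\tilde P_j)$. Applying (3) to both charts gives
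$$N_x(y-x)=\tilde N_{h(x)}\big(Dh(x)(y-x)\big)+o(|y-x|)\qquad(y\to x,\ y\in P).$$
At a density point, every unit vector is a limit of directions $(y-x)/|y-x|$ with $y\to x$ in $P$. Thus $N_x=\tilde N_{h(x)}\circ Dh(x)$, which is (d). ∎

## 4. Proof of Theorem 2

**The metric.** Restricting the given parametrizations to small discs shows that charts cover $Y$. Call a chart *isotropic* if $N_x$ is isotropic for almost every $x$.

Let $\psi\colon U\to V$ be any chart. The field $M(B_x)$ is measurable by Fubini's theorem, and its ratio of eigenvalues is bounded by Proposition 6(c). Extend it to the plane by the identity matrix. By (T2), there is a quasiconformal $h\colon\mathbb R^2\to\mathbb R^2$ with $Dh\,M(B_x)\,Dh^T$ scalar almost everywhere in $U$. By (4) and Proposition 6(d), the chart $\psi\circ h^{-1}\colon h(U)\to V$ is isotropic. So isotropic charts cover $Y$.

Now let $h$ be the transition map between two isotropic charts. The same two facts show that $Dh\,Dh^T$ is scalar almost everywhere. By (T2), $h$ is holomorphic or antiholomorphic on each component of its domain. So (T3) gives a complete metric $g$ of constant curvature $-1$, $0$ or $1$, with $\psi^*g=\lambda^2|dx|^2$ in each isotropic chart for a smooth $\lambda>0$.

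**The weight.** The Lebesgue decomposition of $\mathcal H^2_d$ with respect to $\mathcal H^2_g$ gives a Borel function $w\ge0$ and an $\mathcal H^2_g$-null Borel set $S$ satisfying (1). In each isotropic chart, Proposition 6(a) shows that
$$(w\circ\psi)^2\lambda^2=J(N_x)\quad\text{almost everywhere}. \tag{7}$$
Countably many such charts cover $Y$, so $0<w<\infty$ holds $\mathcal H^2_g$-almost everywhere. Add the exceptional points to $S$, and set $w=1$ on $S$.

**The paths.** Call a path in $Y$ *good* if it is locally rectifiable for both metrics, has zero $g$-length in $S$, and satisfies (2). Otherwise call it *bad*.

Let $\psi\colon U\to V$ be an isotropic chart. By (5) and (7), for all $x$ outside a Borel null set containing $E\cup\psi^{-1}(S)$, and all $v$,
$$\sqrt{2/\pi}\;w(\psi(x))\,\lambda(x)|v|\le N_x(v)\le\sqrt{4/\pi}\;w(\psi(x))\,\lambda(x)|v| .$$
By (M1) and Proposition 6(b), $\psi\circ\gamma$ is good for almost every compact path $\gamma$ in $U$. The map $\psi$ is quasiconformal for $d$ and conformal for $g$. So the bad compact paths in $V$ form a null family for both metrics.

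Goodness is a local property of a path. Hence every bad path has a bad compact subpath in one member of a fixed countable cover by isotropic charts. By (M2), the bad paths in $Y$ form a null family for both metrics. ∎

## 5. Proof of Theorem 1

**Existence.** Let $Y$ be locally reciprocal. By (T0), Theorem 2 applies. Let $Z=(Y,g)$, and let $\phi\colon Z\to Y$ be the identity. Removing the bad paths from a family $\Gamma$ changes neither of its moduli, so assume that all its paths are good.

If $\sigma$ is admissible for $\Gamma$ with respect to $d$, then (2) shows that $\rho=\sqrt{4/\pi}\,w\sigma$ is admissible with respect to $g$. By (1),
$$\int_Y\rho^2\,d\mathcal H^2_g=\frac4\pi\int_{Y\setminus S}\sigma^2\,d\mathcal H^2_d .$$
Hence $K_O(\phi)\le4/\pi$.

If $\rho$ is admissible with respect to $g$, then $\sigma=\sqrt{\pi/2}\,(\rho/w)\mathbf 1_{Y\setminus S}$ is admissible with respect to $d$. This follows from (2), because good paths have zero $g$-length in $S$. By (1),
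$$\int_Y\sigma^2\,d\mathcal H^2_d=\frac\pi2\int_Y\rho^2\,d\mathcal H^2_g .$$
Hence $K_I(\phi)\le\pi/2$. The third bound follows by multiplication, and $\phi$ is $\frac\pi2$-quasiconformal since $4/\pi<\pi/2$.

**Converse.** A Riemannian surface is covered by bi-Lipschitz images of Euclidean discs, and bi-Lipschitz maps are quasiconformal. Composing with $\phi$ and applying (T0) shows that $Y$ is locally reciprocal.

**Sharpness.** We follow [Ra, Example 2.2]. Suppose $Y$ contains a nonempty open set $W$ isometric to an open subset of $(\mathbb R^2,\|\cdot\|_\infty)$. That normed plane is itself a locally reciprocal example. On $W$ we have $d\mathcal H^2=\frac\pi4\,dx$ by (T1).

Let $\phi\colon Z\to Y$ be any quasiconformal map from any Riemannian surface. Take a closed square $Q\subset W$, of Euclidean side $s$, so small that $\phi^{-1}(Q)$ lies in an isothermal coordinate disc. Let $\Gamma_1,\Gamma_2$ be the families joining opposite sides in $Q$. The two moduli of a planar quadrilateral have product $1$, so
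$$K_O(\phi)^{-2}\le\operatorname{mod}\Gamma_1\cdot\operatorname{mod}\Gamma_2\le K_I(\phi)^2 .$$

If $Q$ is parallel to the axes, the function $s^{-1}\mathbf 1_Q$ is admissible for both families. Thus $\operatorname{mod}\Gamma_i\le\pi/4$, and $K_O(\phi)\ge4/\pi$.

If $Q$ is turned by $45^\circ$, length along segments parallel to its sides is $1/\sqrt2$ times Euclidean length. By Fubini's theorem, every $\rho$ admissible for $\Gamma_i$ has $\int_Q\rho\,dx\ge\sqrt2\,s$. By Cauchy–Schwarz, $\int_Q\rho^2\,dx\ge2$. Thus $\operatorname{mod}\Gamma_i\ge\pi/2$, and $K_I(\phi)\ge\pi/2$.

Both lower bounds hold for every $\phi$, so also $\sqrt{K_O(\phi)K_I(\phi)}\ge\sqrt2$. ∎

**Remarks.**

1. As in [I], the bounds are sharp in every quasiconformal equivalence class of locally reciprocal surfaces. Take a Riemannian representative, and use a cutoff function to change its norm to $\|\cdot\|_\infty$ near one point of a coordinate disc. The resulting length metric is bi-Lipschitz to the original one and has an open set $W$ as above.

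2. The Banach–Mazur construction in [I] also minimizes the pointwise product of the two dilatations on each individual surface. This additional property is not part of Theorem 1, and we do not claim it for our map.
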